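\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumptions}[Theorem]{Assumptions}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}\newcommand{\cN}{\mathcal N}\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}\newcommand{\cG}{\mathcal G}\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}\newcommand{\cI}{\mathcal I}
\newcommand{\uu}{\mathbf u}\newcommand{\CC}{\mathbf C}
\DeclareMathOperator{\di}{div}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ex}{Ex}\DeclareMathOperator{\cut}{cut}
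\allowdisplaybreaks

\begin{document}
\title{Finite-time loss of strict separation in viscoelastic phase separation:\\ strongly degenerate mobilities in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that no algebraic order of degeneracy of the mobility suffices to keep a two-dimensional mixture away from the pure phases. For every sufficiently large $n$ we construct a smooth mobility comparable to $s^n(1-s)^n$ and a smooth, strictly mixed initial state whose volume fraction reaches zero in finite time. The result covers the viscoelastic phase separation model with the Flory--Huggins potential, the Cahn--Hilliard equation and the thin-film equation. In one dimension such behaviour is impossible once $n\ge4$. The proof builds an infinite cascade of nested cavities from energy and entropy estimates and a fixed point argument. The mobility is not monotone, and the case of an exact power remains open.
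\end{abstract}

\section{Introduction}

Diffuse interface models describe a binary mixture by a volume fraction $\phi\in[0,1]$ that obeys an equation of Cahn--Hilliard type. For polymer solutions this equation is coupled to the flow and to viscoelastic stresses, as proposed by Tanaka \cite{Tanaka} and by Zhou, Zhang and E \cite{ZZE}. The equation is of fourth order and has no maximum principle. The bounds on $\phi$ come instead from a mobility $m$ that vanishes in the pure phases \cite{EG,Grun}.

Brunk and Luk\'a\v cov\'a-Medvi\v dov\'a \cite{BL} constructed global weak solutions of the viscoelastic model with a degenerate mobility in two dimensions. They also proved that the pure phases occupy a null set if $m'(0)=m'(1)=0$. In \cite[Remark 8.3]{BL} they expect more: if $m\approx s^n$ near $0$ and $m\approx(1-s)^n$ near $1$ with $n$ large, then under suitable conditions on the other coefficients $\phi$ should remain in a compact subset of $(0,1)$. This \emph{strict separation} would make the equation uniformly parabolic, and so open the way to regularity and uniqueness.

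The expectation comes from the thin-film equation. In one dimension Bernis and Friedman \cite{BF} proved that positive solutions stay positive if $n\ge4$. Their argument combines an energy and an entropy estimate, and uses only the bound $m(s)\le Cs^n$. For $m=s^n$ the threshold was lowered to $7/2$ in \cite{BBD,BBDK}, and recently to $87/38$ by Hilder and Jansen \cite{HJ2}, who also proved rupture for $0<n<1$ \cite{HJ1}. In two dimensions the energy just fails to control a modulus of continuity. There one has positivity for almost every time when $n$ is large \cite{DGG}, results on the support \cite{BDGG}, and H\"older continuity for a range of exponents below $3$ \cite{CFM}. Touchdown in infinite time is described by formal asymptotics in \cite{PM}. To our knowledge it has remained open whether the Bernis--Friedman theorem holds in the plane for some large $n$.

The main goal of this paper is to show that it \emph{does not hold for any $n$} in the class of mobilities for which it is proved in one dimension. It fails even if $m$ is bounded from both sides by multiples of $s^n$ with $n$ large, and its derivatives obey the bounds of a power. The potential may be the Flory--Huggins potential, a polynomial or zero.

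The mechanism is the following. The mobility has narrow notches at levels $s_k\downarrow0$. Each level set $\{\phi=s_k\}$ acts as a mobile but poorly permeable membrane around a cavity $\{\phi<s_k\}$. In the plane the profile outside a small cavity is logarithmic. As a result, a leaking cavity shrinks while its depth stays almost constant. Its bottom therefore rests on the next membrane long enough to open a new cavity, although that membrane is far less permeable. The collapse of the old cavity then squeezes the new one until it reaches the following membrane. The durations of these cycles are summable.

The basic estimates are localized forms of the energy and entropy identities of \cite{BF,EG,Grun}. One inequality is modelled on those of Bernis \cite{Bernis}. The selection of unstable parameters by a topological argument is familiar from blow-up constructions \cite{BK,MZ}.

Section 2 presents the model and Section 3 the main results. In Section 4 we define the mobility and a sequence of regularized problems, and reduce the theorem to a statement about one cycle. Sections 5--7 prove this statement. Section 8 passes to infinitely many cycles.

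\section{Mathematical Model}

Let $\Omega$ be the unit disc. With the interface constant scaled to one, the system of \cite{BL} reads
\begin{equation}\label{model}
\begin{aligned}
\partial_t\phi+\uu\cdot\nabla\phi&=\di(m(\phi)\nabla\mu)-\di\big(\tilde m(\phi)\nabla(A(\phi)q)\big),\qquad \mu=-\Delta\phi+F'(\phi),\\
\partial_tq+\uu\cdot\nabla q&=-q/\tau_B(\phi)+A(\phi)\Delta(A(\phi)q)-A(\phi)\di(\tilde m(\phi)\nabla\mu)+\eps_1\Delta q,\\
\partial_t\uu+(\uu\cdot\nabla)\uu&=\di(\eta(\phi)\mathrm D\uu)-\nabla\pi+\di(\tr(\CC)\CC-\mathbf I)+\mu\nabla\phi,\qquad\di\uu=0,\\
\partial_t\CC+(\uu\cdot\nabla)\CC&=(\nabla\uu)\CC+\CC(\nabla\uu)^\top+\tr(\CC)\mathbf I-\tr(\CC)^2\CC+\eps_2\Delta\CC .
\end{aligned}
\end{equation}
Here $q$ is the bulk stress, $\uu$ the velocity, $\CC$ the conformation tensor, and $\tilde m$ is $m$ or $\sqrt m$. The velocity vanishes on $\partial\Omega$, and $\phi,\mu,q,\CC$ satisfy homogeneous Neumann conditions.

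Suppose that $\phi$ is radial and stays in a range where the bulk modulus $A$ vanishes. Then $\mu\nabla\phi$ is a gradient, and with $q=0$, $\uu=0$, $\CC=\mathbf I/\sqrt2$ the system reduces to
\begin{equation}\label{CH}
\partial_t\phi=-\di\big(m(\phi)(\nabla\Delta\phi-F''(\phi)\nabla\phi)\big),\qquad \partial_{\mathbf n}\phi=\partial_{\mathbf n}\Delta\phi=0\ \text{ on }\partial\Omega.
\end{equation}

\subsection{Assumptions}

\begin{Assumptions}[Strongly degenerate case]\label{ass}\hfill
\begin{itemize}
\item The reference mobility is $m_0(s)=s^n\bar m(s)$, where $\bar m\in C^\infty([0,1))$ is positive and $\bar m(0)=1$.
\item The potential $F\in C^\infty(0,1)$ satisfies $|F''(s)|+s|F'''(s)|=O(s^{-n/2})$ as $s\to0$.
\end{itemize}
\end{Assumptions}
The main example is $m_0=s^n(1-s)^n$ with the Flory--Huggins potential, for which $F''=O(1/s)$. The thin-film equation corresponds to $m_0=s^n$ and $F=0$. We need the following standard fact on the regular case.

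\begin{Lemma}\label{regular}
Let $m>0$ and $F''$ be smooth on $\mathbb R$ and constant near $\pm\infty$. For smooth radial data that are constant near $\partial\Omega$, problem \eqref{CH} has a unique global smooth solution. It is radial and depends continuously on the coefficients, locally uniformly in time.
\end{Lemma}
\begin{proof}
Local existence and uniqueness follow from quasilinear parabolic theory \cite{Lunardi}. Testing with $-\Delta\phi$ bounds $\nabla\phi$ in $L^\infty(L^2)$ and $\nabla\Delta\phi$ in $L^2(L^2)$. Radial functions satisfy $\|\nabla\phi\|_{L^\infty}\le C\|\Delta\phi\|_{L^2}$. Testing with $\Delta^2\phi$ therefore gives
\[
\tfrac{d}{dt}\|\Delta\phi\|_{L^2}^2+c\|\Delta^2\phi\|_{L^2}^2\le C(1+\|\nabla\Delta\phi\|_{L^2}^2)\|\Delta\phi\|_{L^2}^2 .
\]
Thus on bounded time intervals $\phi$ solves a linear equation with H\"older continuous leading coefficient and bounded lower order coefficients. The $L^p$ and Schauder estimates then bound all derivatives. Continuous dependence follows from these bounds and uniqueness.
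\end{proof}

\section{Main Results}

\begin{Theorem}\label{main}
For every $\varrho>0$ there are $n_0$ and $c_\varrho>0$ with the following property. Let $n\ge n_0$ and $s^*\in(0,1)$, and let Assumptions~\ref{ass} hold. Then there is a mobility $m\in C^\infty(0,1)$ such that
\begin{itemize}
\item $c_\varrho m_0\le m\le m_0$, and $m^{(j)}(s)=O(s^{n-j})$ as $s\to0$ for every $j$;
\item $m=m_0$ on $[s^*,1)$, and $|\{m\ne m_0\}\cap(0,s)|\le\varrho s$ for all $s$,
\end{itemize}
and there are $T<\infty$ and a radial solution $\phi\in C^\infty(\overline\Omega\times[0,T))$ of \eqref{CH} with
\[
0<\phi<s^*\quad\text{on }\overline\Omega\times[0,T),\qquad \lim_{t\uparrow T}\phi(0,t)=0 .
\]
\end{Theorem}

By the reduction in Section 2 we obtain the following consequence.

\begin{Corollary}
Let $F$ be the Flory--Huggins potential, let $\eps_1,\eps_2\ge0$, and let $A$ vanish near the pure solvent $\phi=0$. For every large $n$ there is a smooth mobility comparable to $s^n(1-s)^n$ for which a smooth solution of \eqref{model} with strictly separated data reaches a pure phase in finite time.
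\end{Corollary}

\begin{Remark}\hfill
\begin{itemize}
\item These mobilities are admissible in the existence theorem \cite[Theorem 4.1]{BL}. The expectation of \cite[Remark 8.3]{BL} is thus false when $m\approx s^n$ means two-sided comparability. Smallness of $A$ cannot restore it, since the singularity already occurs in the Cahn--Hilliard part.
\item The mobility is constructed together with the solution and depends on $F$. We claim no stability, and we do not decide the question for $m=m_0$ or for monotone mobilities.
\end{itemize}
\end{Remark}

\section{Regularized Problem}

Constants $C,c$ are absolute. So are the constants $\theta^*$ and $\sigma_0$, which are fixed in Section 7. Next we take $\kappa$ large, and write $C_*,c_*$ for constants that depend only on $\kappa$. After that we choose, in this order, $W$ large, $\nu$ small, $N$ large, $n$ large, $s_0$ small and $x_0$ very negative. Only the last two depend on $m_0,F,s^*$. The symbol $o$ denotes a constant that these choices make smaller than any given function of $\kappa$. We set
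\[
\eps=e^{-\kappa},\qquad\delta=\eps/\kappa,\qquad d_*=\tfrac12-\tfrac12(2e-1)(e-1)\eps,\qquad L=\beta n,\qquad S=\tfrac12+\kappa\beta,
\]
where $\beta\ge\frac14\log\kappa$ is the positive root of $e^{4\beta}=1+2\kappa\beta$.

\subsection{The mobility}
Let $\theta=(\theta_k)_{k\ge0}$ with $|\theta_k|\le\theta^*$, and let $\theta_k=0$ for $k<0$. Define
\[
a_k=2\kappa s_k/n,\qquad d_k=d_*-\theta_k\delta,\qquad s_{k+1}=s_k-d_ka_k\qquad(k\ge-4).
\]
Fix a smooth even function $\psi\ge0$ with support $[-1,1]$ and integral one, and put
\begin{equation}\label{mob}
\frac1{m(s)}=\frac1{m_0(s)}+\eps^{-100}\sum_{k\ge-4}s_k^{-n}\,\psi\Big(\frac{s-s_k}{\delta a_k}\Big).
\end{equation}
We choose $s_0$ so that $4s_0e^{4\beta}<s^*$ and $|\bar m-1|+s|\bar m'|\le\frac12$ on $[0,4s_0e^{4\beta}]$. Then $m$ has the properties listed in Theorem~\ref{main}, with $c_\varrho=c\eps^{100}$, as soon as $C\delta\le\varrho$.

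For each $k$ we regularize $m$ and $F''$ by composing them with a smooth truncation. It is independent of $\theta$, has compact range in $(0,1)$, and is the identity on $[\frac12s_0(1-2\kappa/n)^k,s^*]$. Let $\phi^k$ be the global solution given by Lemma~\ref{regular}, with the initial datum specified below. It depends continuously on $\theta$, through finitely many components.

\subsection{Rescaling}
Cycle $k$ takes place at a length $e^{x_k}$, where $x_k\le x_0-k(S-1)$. We write
\[
|x|=e^{x_k}r,\quad r=e^y,\qquad \phi^k=s_k+a_kh,\qquad M(h)=\eps^{-100}\delta s_k^{-n}m(s_k+a_kh),
\]
and measure time in units of $\tau_k=\eps^{-100}\delta s_k^{-n}e^{4x_k}$. While the truncation is inactive, \eqref{CH} becomes
\begin{equation}\label{eq}
r^2h_t=-\big(M(h)(p_y-f)\big)_y,\qquad p=r^{-2}h_{yy},\qquad f=e^{2x_k}F''(\phi)h_y .
\end{equation}
Integrals are taken with respect to $y$ unless stated otherwise. The sequence $\tau_ke^{-3x_k}$ decreases, and its first term is as small as we like. We may therefore assume that $x_0\le-2L$ and
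\begin{equation}\label{pot}
Me^{4x_k}\big(|F''(\phi)|+\phi|F'''(\phi)|\big)^2\le e^{3x_k}.
\end{equation}

The support of the notch $k-j$ in the variable $h$ is called the \emph{band} $B_j$. The intervals between bands are called \emph{gaps}. On any fixed bounded range of $h$, and for $n$ large, \eqref{mob} gives the following. The band $B_0$ is $[-\delta,\delta]$, and $\int_{B_0}dh/M=1+O(\eps^{90})$. The band $B_j$ has centre $j/2+O(|j|\eps)$ and length at most $3\delta$, and
\begin{equation}\label{bands}
\int_{B_j}\frac{dh}M=\eps^je^{O((1+|j|)\kappa\eps)},\qquad \frac1M\le\frac C\delta e^{-2\kappa h},\qquad \frac1M\le\eps^{98}e^{-2\kappa h}\ \text{ off the bands}.
\end{equation}
Let $\cG_1$ be the gap between $B_{-1}$ and $B_0$, and $\cG_2$ the gap between $B_{-2}$ and $B_{-1}$. For $i=1,2$ the \emph{entropy function} $G_i\in C^1$ is defined by
\[
G_i=0\text{ on }\cG_i,\qquad G_i''=0\text{ on }\cG_1\cup\cG_2,\qquad G_i''=1/M\text{ elsewhere}.
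\]
Note that $G_1-G_2$ is affine. The profile of a single cavity is
\[
\bar h=\tfrac12(r^2-1)\ \ (y\le0),\qquad\bar h=y\ \ (y\ge0).
\]
We use the norm $\|w\|^2=\int w_y^2+w(0)^2$, the renormalized energy and the volumes
\[
E(h)=\frac12\int_{-\infty}^0h_y^2+\frac12\int_0^\infty(h_y-1)^2-h(0),\qquad V(h;\ell)=\int(\ell-h)_+r^2 .
\]
In these three expressions the solution is always restricted to $y\le N$ and continued with slope one.

For the far field let $v=h_y-1$. Let $\zeta$ be a smooth even cut-off, equal to one on $[-1,1]$, supported in $[-2,2]$ and non-increasing on $[0,\infty)$. For $z\le-x_k$ let $\bar\phi(z)$ be the mean of $\phi$ with weight $\zeta(y-z)^6$, and let
\[
P(z)=n^2\bar\phi(z)^{-2}\int\zeta(y-z)^6\phi_y^2 .
\]
Finally, let $\chi_1$ be non-increasing, with $\chi_1=1$ for $y\le L$, $|\chi_1'|+|\chi_1''|\le C\chi_1/W$, and $\chi_1'=-\chi_1/W$ for $y\ge L+1$. We put $\chi=\chi_1\,\zeta((y-L-\sqrt n)_+)^6$.

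\subsection{The cycles}
Let $V_0=V(h;0)$ and $V_1=V(h;-d_k)$, and let $\cut_a$ be the projection onto $[-a,a]$. Starting from $t_0=0$ we define, in the original time,
\begin{gather*}
S_k=S+\cut_1(h(L,t_k)-L),\qquad x_{k+1}=x_k-S_k,\\
t_{k+1}=\min\Big\{t\ge t_k:\ \min_{[t_k,t]}V_0\le e^{-2S_k}\big(1+\eps(t-t_k)/\tau_k\big)\Big\},\qquad
\Psi_k=\max_{[t_k,t_{k+1}]}(V_1-\sigma_0V_0).
\end{gather*}
In the definition of $t_{k+1}$ the left side is non-increasing, and the right side increases strictly to infinity. Hence $x_k,t_k,\Psi_k$ are defined and continuous for \emph{all} $\theta$.

\begin{Definition}
Property $(H_k)$ holds if there is $t_k^*\in[t_k,t_k+\tau_k]$ such that $s_k/2<\phi^k<s^*$ up to time $t_k^*$ and the following conditions are met.
\begin{itemize}
\item[(a)] On $[t_k,t_k^*]$ we have $\sigma_0/4\le V_0\le2\sigma_0$ and $V_1<\sigma_0V_0$. Moreover $|h(L,t_k)-L|\le1$ and $|h(L,t_k^*)-h(L,t_k)|\le\frac14$.
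\item[(b)] At $t_k^*$, $h$ is within $\eps^{3/10}$ of a translate $\bar h(\cdot-y_0)$, and $\int_{-\infty}^{y_0-1/4}G_1(h)r^2\le\eps^4$, $\int_{-\infty}^1p^2r^2\le\eps^{-2}$.
\item[(c)] At $t_k^*$, $\int_N^\infty\chi v^2\le\nu$.
\item[(d)] At $t_k^*$, $P(z)\le\frac12-\frac14e^{L-z}$ and $s_k\le\bar\phi(z)\le s_0e^{4\beta}(3-e^{L-z})$ for $L\le z\le-x_k$.
\end{itemize}
\end{Definition}

The initial datum is $s_0+a_0h$ with the following smooth $h$. Let $e^{2y_0}=8\sigma_0$. For $y\le y_0$ we take $h=(1-\sqrt\eps)\bar h(\cdot-y_0)$, and we pass to slope one within a distance $\sqrt\eps$. We keep the slope $1+O(1/L)$ up to $L+\sqrt n+2$, arranging that $h(L)=L$. On the next unit interval the slope decreases to zero, and then it stays zero. Then $(H_0)$ holds with $t_0^*=0$ for all $\theta$.

\begin{Proposition}\label{cycle}
Assume $(H_k)$. If $\theta_k=\theta^*$ then $\Psi_k>0$, and if $\theta_k=-\theta^*$ then $\Psi_k<0$. If $\Psi_k=0$, then $(H_{k+1})$ holds, $0<t_{k+1}^*-t_k^*\le C\tau_k$, and $|\phi^k(0,t)-s_k|\le C_*a_k$ on $[t_k^*,t_{k+1}^*]$.
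\end{Proposition}

In Sections 5--7 we assume $(H_k)$ and count the rescaled time $t$ from $t_k^*$. A dot denotes $d/dt$.

\section{Estimates in the Far Field}

This section shows that the region $y>N$ acts on the cavity only by imposing the slope one. The dissipation is
\[
\cD=\int_{-\infty}^LMp_y^2+\frac12\int_L^\infty\chi Mp_y^2 .
\]

\begin{Proposition}\label{far}
Let $B$ depend only on $\kappa$, and suppose that on $[0,\bar t]$
\begin{equation}\label{B}
\bar t+\sup_t\Big(|h(0)|+\int_{-\infty}^0h_y^2+\int_0^{2N}v^2\Big)+\int_0^{\bar t}\cD\,dt\le B .
\end{equation}
Then the following statements hold on $[0,\bar t]$.
\begin{itemize}
\item[(i)] $s_k/2<\phi^k<s^*$, and $|h|\le C_*$ for $y\le0$.
\item[(ii)] The energy $\tilde E=E(h)+\frac12\int_N^\infty\chi v^2$ satisfies
\[
\tfrac d{dt}\tilde E\le-\cD+o\,(1+\cD),\qquad\tilde E-E\le o\,(1+\cD),\qquad N(|v|+|v_y|)(N)\le o\,(1+\sqrt\cD).
\]
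\item[(iii)] $|h(y,t)-y-(h(L,0)-L)|\le o$ for $L-2S\le y\le L$.
\item[(iv)] If $\bar t\ge1/B$ and $\cD(\bar t)\le B$, then (c) and (d) of $(H_{k+1})$ hold at time $\bar t$.
\end{itemize}
\end{Proposition}

\begin{proof}
We argue by continuity. We assume in addition that $\int_N^\infty\chi v^2\le B+1$, $|h(L)-L|\le2$, $P(z)\le1$ for $z\ge L$, $|h|\le\sqrt n$ for $y\le0$, and $s_k/2\le\phi\le4s_0e^{4\beta}$. Each of these bounds is improved below.

\emph{Step 1: the local rate.} Put $K=Mr^{-4}$ and $g=r^2p_y=v_{yy}-2v_y$, so that $Mp_y^2=Kg^2$. Up to a term bounded by $C_*$,
\[
\log K=n\log(1+2\kappa h/n)-4y .
\]
For $h=y$ this function is concave, vanishes at $0$ and $L$, and is at least $L$ at $L/2$. On $[0,L]$ the increments of $h-y$ are at most $C_*|y-y'|^{1/2}$. Beyond $L$, the bound $P\le1$ limits the mean slope of $n\log\phi$ to one. Hence $K$ varies by a bounded factor on unit intervals of $\{y\ge0\}$, and
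\begin{equation}\label{K}
\begin{gathered}
K\ge c_*e^{\min(y,L-y)}\ \ (0\le y\le L),\qquad K\le C_*e^{3(L-y)}\ \ (y\ge L-2S),\\
K(y')\ge c_*e^{y'-y}K(y)\ \ (0\le y\le2N,\ y\le y'\le L/2).
\end{gathered}
\end{equation}

\emph{Step 2: the range $[0,L]$.} On unit intervals,
\begin{equation}\label{unit}
\|v\|_{L^\infty}+\|v_y\|_{L^\infty}\le C(\|v\|_{L^2}+\|g\|_{L^2}).
\end{equation}
Let $H^2=\int_{L/2}^{L+2}Kg^2+\int_{L+1}^{L+2}v^2$. Integrating $(e^{-2y}v_y)_y=e^{-2y}g$ from $L+1$ and using \eqref{K}, we get $|v_y|\le C_*(e^{(y-L)/2}H+e^{-y/2}\sqrt\cD)$. Since $|\int_0^Lv|\le C_*$, it follows that
\begin{equation}\label{vpt}
|v|+|v_y|\le C_*e^{(y-L)/2}H+C_*(e^{-y/2}+L^{-1})(1+\sqrt\cD)\qquad(0\le y\le L+1).
\end{equation}
For $y\le2N$ we also have $|v|+|v_y|\le C\int_y^{L/2}|g|+C(|v|+|v_y|)(L/2)$. The last line of \eqref{K} and Young's convolution inequality then give
\begin{equation}\label{hardy}
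\int_0^{2N}K(v^2+v_y^2)\le C_*(1+\cD).
\end{equation}

\emph{Step 3: the range $z\ge L+W$.} For a weight $\xi$, equation \eqref{eq} yields
\begin{equation}\label{loc}
\frac d{dt}\frac12\int\xi v^2=\frac12\int\xi_tv^2-\int K(g-r^2f)\big(\xi g+2\xi_yv_y+(\xi_{yy}-2\xi_y)v\big).
\end{equation}
The identity also holds with $h_y$ in place of $v$, and then up to $\partial\Omega$. We use this version with $\xi=\zeta(\cdot-z)^6$. An integration by parts shows, for every $\iota>0$,
\begin{equation}\label{interp}
\int\zeta^4h_{yy}^2\le\iota\int\zeta^6g^2+C_\iota\int\zeta^2h_y^2 .
\end{equation}
With \eqref{pot}, \eqref{K} and $e^{3x_k}\le e^{3(L-z)}$ we obtain
\[
\frac d{dt}\int\zeta^6h_y^2+\frac12\int\zeta^6Kg^2\le C_*e^{3(L-z)}\Big(\frac{\bar\phi(z)}{na_k}\Big)^2 .
\]
Testing \eqref{eq} with $\zeta^6r^{-2}$ and using this bound, we see that $\bar\phi(z)$ changes by a relative amount at most $C_*e^{3(L-z)}/n$. Thus $P(z)$ changes by at most $C_*e^{3(L-z)}$. For large $W$ these changes are smaller than the room gained in (d) when $z$ is replaced by $z+S_k$ and $s_k$ by $s_{k+1}$.

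\emph{Step 4: the weighted energy.} Let $\chi_0$ increase from $0$ to $1$ on $[N,2N]$, with $|\chi_0'|+|\chi_0''|\le C/N$. In \eqref{loc} take $\xi=(\chi_0\chi)(y+\varsigma t)$. Here $\varsigma=0$, or $\varsigma=S_k/\bar t$ in the situation of (iv).

By \eqref{B} and \eqref{hardy}, the terms with derivatives of $\chi_0$ are at most $C_*(1+\cD)/N$. The terms with spatial derivatives of $\chi$ are estimated by \eqref{unit}, and by \eqref{interp} for $v$ at the end of the support. They are at most $\frac14\int\xi Kg^2+C_*W^{-2}\int\xi v^2+C_*e^{-\sqrt n/W}$. Hence
\[
\frac d{dt}\int\xi v^2+\int\xi Kg^2+\frac\varsigma W\int_{L+1}^\infty\xi v^2\le\frac{C_*}{W^2}\int\xi v^2+\frac{C_*}N(1+\cD).
\]
With $\varsigma=0$ we get $\int\xi v^2+\iint\xi Kg^2\,dy\,dt\le2\nu$. The same computation with $\xi=\chi$, together with \eqref{vpt}, proves (ii). Testing \eqref{eq} near $y=L$ shows that a local mean of $h$ changes by at most $C_*\sqrt\nu$, which proves (iii).

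For $L-S_k\le z\le L+W$ the function $v$ is small in $L^2(z-2,z+2)$, and $\bar\phi(z)$ is close to $s_ke^{4\beta}$. So $P(z)\le5(2\kappa e^{-4\beta})^2\le5/\beta^2$ there. With Step 3 this proves the new condition (d).

With $\varsigma=S_k/\bar t$, \eqref{vpt} shows that the last two terms on the left control $c_*W^{-1}\int\xi v^2$, up to the error term. Thus $\int\xi v^2\le(1-c_*/W)\nu+C_*/N$ at time $\bar t$. By \eqref{vpt}, the integral of $v^2$ over $[N-S_k,2N]$ is at most $C_*/N$ at that time. Replacing $a_k$ by $a_{k+1}$ changes $v$ by $C_*n^{-1/2}$ in the weighted norm. This proves the new condition (c).

\emph{Step 5: the centre.} We use Cartesian coordinates and a radially non-increasing cut-off $\zeta_0$ that equals one for $r\le1$ and vanishes for $r\ge e$. Let $\mathcal P=\|\zeta_0^2\Delta h\|_{L^2}^2$. By radial symmetry $\zeta_0^4|\nabla h|^2\le C\mathcal P$, and $|M'|\le C_*M$ by \eqref{mob}. Up to the potential term, which is controlled by \eqref{pot}, the equation is $h_t=-M\Delta p-M'\nabla h\cdot\nabla p$. Testing with $\Delta(\zeta_0^4p)$ and using \eqref{vpt} on $1\le r\le e$ gives
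\[
\dot{\mathcal P}\le C_*(1+\cD)(1+\mathcal P).
\]
Hence $\mathcal P\le C_*$, and (i) follows.
\end{proof}

\section{Energy and Entropy Estimates}

From now on \eqref{B} is assumed. It is verified at the end of Section 7. We work on $y\le N$. A term is called \emph{negligible} if it is $O(\eps^{20}(1+\cD))$. The $o$-terms of Proposition~\ref{far} and all contributions of $f$ are negligible, and negligible terms are not displayed. Up to such terms, \eqref{eq} is invariant under translations in $y$ combined with the corresponding change of the time unit. We only use translations of size at most $2S$.

While $h$ stays in a gap above the level $-2$, \eqref{bands} gives
\begin{equation}\label{gap}
|p(y)-p(y')|\le\eps^{47}\sqrt{\cD|y-y'|}.
\end{equation}
So in a gap $h_y$ is affine in $r^2$, up to a negligible error. Such functions form a two-dimensional space. If $\cD\le\eps^{-10}$, then $L^2$-closeness of $h_y$ to one of them on an interval of fixed length therefore implies pointwise closeness of $h_y$ and $r^2p$.

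\subsection{Crossing a band}

\begin{Lemma}\label{cross}
Let $I=[X',X]$ have length at most $3$, and let $\rho=e^{2X}\le C$. Suppose that $|p|\le C$ and $|h_y|\le C\rho$ at both ends. Put $R=\int_{h(I)}dh/M$ and $\Pi^2=R\rho^{-1}\int_IMp_y^2$.
\begin{itemize}
\item[(a)] We have $\int_I|p|^3\le C(1+\Pi^2)$ and $\int_Ih_y^2/M\le CR\rho(1+\Pi^2)^{1/3}$.
\item[(b)] Suppose that $h(I)$ meets only one band, which is $B_0$ or $B_{-1}$, and that $h(X')$ lies below it and $h(X)$ above it. Suppose that $h_y\ge c\rho$ between the last point of the band and $X$, and that
\[
(1+\Pi)\Big(\frac\delta\rho+\frac1{\rho^2}\int_I(h_y)_-^2\Big)
\]
is sufficiently small. Then $h$ crosses the band once, on an interval of length at most $C\delta/\rho$. On this interval $h_y$ varies by at most $C\delta(1+\Pi)$, and on $I$ the oscillation of $p$ is at most $C\Pi$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Let $\mathcal T=\int_I|h_ypp_y|$. Integration by parts gives $\int_I|p|^3r^2=\int_Ih_{yy}p|p|\le C\rho+2\mathcal T$. The function $h_y/M$ has a primitive bounded by $R$. A second integration by parts therefore gives $\int_Ih_y^2p^2/M\le CR(\rho+\mathcal T)$. By the Cauchy--Schwarz inequality $\mathcal T^2\le C\rho\Pi^2(\rho+\mathcal T)$, which proves the first bound. In the same way $\int_Ih_y^2/M\le CR\rho(1+\int_I|p|)$.

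(b) We move to the left from $X$. As long as $h_y\ge c\rho/2$, we have $\int dy/M\le CR/\rho$, so $p$ varies by at most $C\Pi$. Within the band $h_y$ then varies by at most $C\delta(1+\Pi)$, which is much less than $\rho$. So the band is crossed with slope comparable to $\rho$.

Suppose that $h$ returned to the band. On the excursion through the gap, $h_y$ is affine in $r^2$ and has mean zero, and $|p|\le C(1+\Pi)$. The excursion thus has length at least $c/(1+\Pi)$, and $h_y\le-c\rho$ on a fixed fraction of it. This contradicts the smallness assumption.
\end{proof}

\subsection{Entropy}
For $i=1,2$ let $X_i$ be a point with $h(X_i)\in\cG_i$, and let $\ell_i=\inf\cG_i$. Thus $\ell_1=-d_*+\theta_k\delta+O(\delta)$ and $\ell_2=-1+O(\eps)$. Let $(y_i,X_i]$ be the maximal interval on which $h\in\cG_i$. We put
\begin{gather*}
p_i=p(X_i),\qquad w_i=h_y-\tfrac12p_ir^2,\qquad\rho_i=e^{2y_i},\qquad b_i=w_i(y_i),\qquad\underline h_i=h(X_i)-\tfrac14p_ie^{2X_i},\\
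Q_i=\int_{-\infty}^{X_i}G_i(h)r^2,\qquad Z_i=\int_{-\infty}^{X_i}(p-p_i)^2r^2 .
\end{gather*}
If $y_i=-\infty$, then $\rho_i=b_i=Q_i=0$ and terms containing $b_i$ are omitted. Note that $Q_i$ does not change when $X_i$ moves within a component of $\{h\in\cG_i\}$.

\begin{Lemma}\label{entropy}
We have $|w_i|\le r\sqrt{Z_i/2}$ for $y\le X_i$, and
\begin{equation}\label{Q}
\dot Q_i=-p_ib_i-Z_i,\qquad\int_{-\infty}^{X_i}w_i^2\le\rho_iZ_i+2b_i^2(X_i-y_i).
\end{equation}
Suppose further that $\cD\le\eps^{-10}$, $p_i\ge c$, $e^{2X_i}\ge\eps^2$ and $X_i-y_i\ge2$. Then either
\begin{equation}\label{diss}
\dot Q_i\le-p_i|b_i|-Z_i/2,
\end{equation}
or else $b_i<0$, $Z_i<4p_i|b_i|$ and $\underline h_i<h(y_i)=\ell_i$.
\end{Lemma}

\begin{proof}
The bound on $w_i$ follows from $(w_i)_y=(p-p_i)r^2$. By \eqref{gap}, on $[y_i,X_i]$ we have $w_i=b_i$ and $h=\underline h_i+p_ir^2/4+b_i(y-X_i)$, up to negligible errors. The set where $h\in\cG_1\cup\cG_2$ contributes negligibly to $\int h_yp_y$. Hence
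\[
\dot Q_i=\int_{-\infty}^{X_i}h_yp_y=\int_{-\infty}^{X_i}(p_i-p)pr^2=-p_ib_i-Z_i .
\]
If \eqref{diss} fails, then $b_i<0$ and $Z_i<4p_i|b_i|$. Since $b_i^2\le\rho_iZ_i/2$, we get $|b_i|<2p_i\rho_i$. The formula for $h$ now shows $\underline h_i<h(y_i)<h(X_i)$. So $h$ leaves the gap through its lower end.
\end{proof}

When $\cD>\eps^{-10}$, we will have $|p_i|\le C+\eps^{40}\sqrt\cD$ by \eqref{gap}. Then \eqref{Q} gives $\dot Q_i\le-Z_i/2+C\eps^{10}\cD$.

\subsection{Profiles of least energy}
For $0<z<1$ define $U_z$ as follows. We require $U_z(0)=0$. The slope is continuous, is affine in $r^2$ on $(0,z)$ and on $(z,1)$, vanishes at $r=0$, equals one for $r\ge1$, and at $r^2=z$ equals
\[
\alpha(z)=\frac{z\log(1/z)}{\log(1/z)-1+z}.
\]
This value is the one for which $U_z=-\frac12$ at $r^2=z$. One computes
\[
8V(U_z;-\tfrac12)=\alpha z,\qquad8V(U_z;0)=\alpha z+(1-z)(1+\alpha),\qquad\inf U_z=-\tfrac12(1+\alpha).
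\]
We have $\alpha>z$, and $\alpha\le1$ exactly when $z\le1/e$. On $(0,1/e]$ we have $\alpha'>0$ and $\|\partial_zU_z\|\le C$. The ratio $\sigma(z)$ of the two volumes satisfies $cz\le\sigma'(z)\le Cz$ there. It increases to $\sigma_*=1/(2e-1)$, and $U_{1/e}+\frac12$ is a translate of $\bar h$. The family thus leads from a cavity below the level $0$ to a cavity below the level $-\frac12$.

\begin{Lemma}\label{var}\hfill
\begin{itemize}
\item[(a)] Let the last zero of $h$ be $y=0$. Then $E(h)-\frac14\log(8V(h;0))-\frac18\ge c\|h-\bar h\|^2$. If $\|h-\bar h\|$ is small, the left side is also at most $C\|h-\bar h\|^2$.
\item[(b)] Let $V(h;-\frac12)/V(h;0)\in(0,\sigma_*]$. Let $U$ be the translate of a $U_z$, $z\le1/e$, with the same two volumes, and put $\Ex(h)=E(h)-E(U)$. Then
\[
\tfrac12\int(h_y)_-^2\le\Ex(h)\le\tfrac12\|h-U\|^2 .
\]
If the volumes range over a compact subset of $(0,\infty)$ and $\Ex(h)$ is small, then $\|h-U\|^2\le C\Ex(h)$.
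\item[(c)] Write $E(U_z)=\frac14\log(8V(U_z;0))+\frac18+\Lambda(\sigma(z)/8)$. Then $\Lambda(0+)=0$ and $0\le\Lambda'(\cV)\le C/\log(1/\cV)$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Let $h^\flat=\min(h,0)$ and $\mathsf a=8V(h;0)=4\int_{-\infty}^0r^2h^\flat_y$. The left side equals
\[
\frac{\mathsf a^2-1}8-\frac{\log\mathsf a}4+\frac12\int_{-\infty}^0\big((h_y^\flat-\mathsf ar^2)^2+(h_y-h_y^\flat)^2\big)+\frac12\int_0^\infty(h_y-1)^2 .
\]
This gives the lower bound. The upper bound holds because $\bar h$ is a critical point and $V$ is convex in $h$.

(b) We minimize $E$ among functions whose two volumes are at least those of $U$. By the identity in (a), sequences of bounded energy are bounded in norm. The volumes are weakly continuous, so a minimizer exists. Replacing $h(y)$ by $\inf_{y'\ge y}h(y')$ does not decrease the volumes, and it lowers $E$ by at least $\frac12\int(h_y)_-^2$. In particular minimizers are monotone.

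The constraints are convex functionals bounded from below. A minimizer therefore also minimizes under the linearized constraints, and so
\[
h_{yy}=r^2\big(\lambda_01_{\{h<0\}}+\lambda_11_{\{h<-1/2\}}\big),\qquad\lambda_0,\lambda_1\ge0 .
\]
Hence it is a translate of some $U_{z'}$ with $z'\le1/e$. Here $\lambda_1>0$, and $\lambda_0>0$ unless $z'=1/e$. Complementary slackness and the monotonicity of $\sigma$ show that it equals $U$. This proves the lower bound for $\Ex$. The upper bound follows from the Euler--Lagrange equation and the convexity of the volumes.

By uniqueness and compactness, $h$ is close to $U$ when $\Ex(h)$ is small. Let $y''<y'$ be the last points where $h=-\frac12$ and $h=0$. Truncate $h$ from above at $-\frac12$ on $(-\infty,y'')$ and at $0$ on $(y'',y')$. Then project its slope in $L^2$ onto the multiples of $r^2$ on the first interval, and onto the affine functions of $r^2$ on the second. Set the slope to one beyond $y'$. The resulting function $\hat h$ has the same inner volume and no smaller outer volume, and $E(h)\ge E(\hat h)+c\|h-\hat h\|^2$.

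For fixed volumes, the energy of such profiles is a smooth function of $(y'',y')$, bounded below by $E(U)$. Its gradient at $\hat h$ is therefore $O(\sqrt{\Ex})$. The two components of the gradient are the jumps of $\hat h_y^2/2$. So $\hat h$ is within $C\sqrt{\Ex}$ of a translate of some $U_z$, and hence of $U$.

(c) Along the family, $dE=\lambda_0\,dV(\cdot;0)+\lambda_1\,dV(\cdot;-\frac12)$. Thus $\Lambda'=8V(U_z;0)\lambda_1$, and $\lambda_1=2\alpha/z-2(1-\alpha)/(1-z)\le C/\log(1/z)$.
\end{proof}

\subsection{A scale invariant Lyapunov functional}
Let $\Gamma\in C^1$ vanish for $h\ge\frac94$, with $\Gamma''=(2e^{2h}-1)/M$ on $[-\delta,\frac94]$ and $\Gamma''=0$ below $-\delta$. The functional
\[
\cL(h)=E(h)-\tfrac14\log\Big(8\int\Gamma(h)r^2\Big)
\]
is translation invariant. Let $\cL_0$ be its minimum over a small fixed neighbourhood of the translates of $\bar h$.

We have $\int\Gamma(h)r^2=\int\Gamma''(\ell)V(h;\ell)\,d\ell$. Moreover $\Gamma''$ differs from $\delta^{-1}\psi(\cdot/\delta)$ by $O(\eps)$ in $L^1$, and $\int_{\{|h|\le\delta\}}r^2\le C(\delta+\|h-\bar h\|)$. With Lemma~\ref{var}(a) we conclude that
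\begin{equation}\label{sharp}
\cL(h)-\cL_0=E(h)-\tfrac14\log(8V(h;0))-\tfrac18+O(\eps\|h-\bar h\|+\eps^2)
\end{equation}
when $h$ has its last zero at $0$ and is close to $\bar h$ or to some $U_z$, $z\le1/e$. In particular the minimum is attained at an interior point $h_*$, with $h_*(0)=0$ and $\|h_*-\bar h\|\le C\eps$.

\emph{From now on, at each time, all quantities are evaluated in the translated frame in which the last zero of $h$ is $y=0$.} We assume that $h$ is close to $\bar h$ or to some $U_z$ with $z\le1/e$, and we take $X_1=-\frac14$. On $y<X_1$ we replace $\Gamma$ by its affine extension from $\cG_1$, which is not larger. With this convention we put
\begin{gather*}
\Theta=\int\Gamma(h)r^2,\qquad\lambda=\frac1{4\Theta},\qquad\tilde p=p+\lambda\Gamma'(h),\qquad\cR=\tilde E-\tfrac14\log(8\Theta)-\cL_0 .
\end{gather*}
The \emph{excess dissipation} $\cN$ is $\cD$ with $p_y$ replaced by $\tilde p_y$ on $y\le N$. The scale invariant time $\hat t$ is given by $d\hat t=(8\Theta)^{-2}dt$, and a prime denotes $d/d\hat t$. We set
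\[
\omega=-(8\Theta)^2\,\dot\Theta/\Theta,\qquad\cV=\frac{\eps'Q_1}{8\Theta},\qquad D=\sqrt\cV,
\]
where $1/\eps'=\int_{B_{-1}}dh/M$, so that $\eps'/\eps$ is close to one. Dotted derivatives are taken with the frame held fixed. Thus $\omega$ is the rate at which the cavity shrinks, and $8\cV$ is the relative volume of the next cavity.

\begin{Lemma}\label{crude}
We have $\cD\le C(1+\cN)$, $|\omega|\le C(1+\cN)^{2/3}$ and $\cR'\le-\cN/3+C$. If $\cN\le\eps^{-1/2}$, then on the last interval on which $h\ge-\delta$,
\begin{equation}\label{branch}
|h_y-1|\le C(\eps+\sqrt{\eps\cN})e^{-y},\qquad|p|\le C\sqrt\cD .
\end{equation}
\end{Lemma}

\begin{proof}
Let $\cC=\int M\Gamma''(h)^2h_y^2$ and $\cI=\int M\Gamma''(h)h_y\tilde p_y$, so that $|\cI|\le\sqrt{\cC\cN}$. Equation \eqref{eq} and Proposition~\ref{far}(ii) give
\begin{equation}\label{ident}
\dot\Theta=\cI-\lambda\cC,\qquad\cD=\cN-2\lambda\cI+\lambda^2\cC,\qquad\dot\cR\le-\cN+\lambda\cI .
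\end{equation}
If $\cD\le\eps^{-10}$, Lemma~\ref{cross}(a) on $[X_1,\frac94]$ yields $\cC\le C(1+\cD)^{1/3}$. Otherwise the same bound follows from $\cC\le C/\delta$. This proves the first three claims.

For \eqref{branch} we move to the left from the right end of the core region. As long as $h_y\ge\frac12$, \eqref{bands} gives
\begin{equation}\label{ptilde}
\int_y^N|\tilde p_y|\le C\sqrt{\eps\cN}\,e^{-\kappa(h-1)_+/2}\quad(h\ge\delta),\qquad\int_y^N|\tilde p_y|\le C\sqrt\cN\quad(h\ge-\delta).
\end{equation}
The same bounds hold for $p$, with $\cD$ in place of $\cN$. Also $|\Gamma'|\le C\eps$ for $h\ge\delta$, and $y\le2h+1$. Integrating $h_{yy}=r^2p$ gives \eqref{branch}, which in turn keeps $h_y$ above $\frac12$.
\end{proof}

\begin{Lemma}\label{fine}
Let $h$ be close to $\bar h$, let $\cR$ be small, and put $Y=(\cR+\delta^2)^{1/2}$.
\begin{itemize}
\item[(a)] We have $\|h-\bar h\|\le C(Y+\eps)$, and $\int_{-\infty}^{X_1}(h_y-\mathsf ar^2)^2\le2\cR$ for some $\mathsf a$ close to one. Moreover $|b_1|+|p_1b_1|\le CY$ and $\rho_1\le C(Y+D)$.
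\item[(b)] Let $\cN\le\eps^{-1/2}$, let $\cN\cR^2$ be small, and put $\gamma=\delta+\sqrt{\eps\cN}+\eps Y$. Then
\begin{gather}
Y^2\le C\gamma^2+C\int_{-\infty}^{X_1}w_1^2,\label{loj}\\
h=-d_*+\tfrac14p_1r^2+b_1y+O(\gamma+|b_1|)\quad\text{on }[y_1,X_1].\label{floor}
\end{gather}
\item[(c)] At all times $|\omega-16|\le1+C\cN$ and
\begin{equation}\label{R}
\cR'\le-\cN/4+CY(Y+D).
\end{equation}
\end{itemize}
\end{Lemma}

\begin{proof}
(a) The first bound follows from \eqref{sharp} and Lemma~\ref{var}(a). On $y<X_1$ replace $h_y$ by its $L^2$-projection $\mathsf ar^2$, keeping $h(X_1)$ fixed. This preserves $\Theta$ and lowers $E$ by $\frac12\int(h_y-\mathsf ar^2)^2$, and the new function has $\cL\ge\cL_0$. This proves the second bound. By \eqref{gap}, $|b_1|+|p_1-2\mathsf a|\le CY$.

If $\rho_1\ge CY$ with $C$ large, the second bound shows that $h(y_1)=\ell_1$ and that $h\le\ell_1-c\rho_1$ on $[y_1-2,y_1-1]$. Hence $\cV\ge c\rho_1^2$.

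(b) We have $\lambda=2+O(Y+\eps)$. Between $B_0$ and $B_1$, $-\Gamma'=(2e-1)\eps+O(\kappa\eps^2)$, and above $B_1$, $\Gamma'=O(\eps^2)$. So \eqref{branch} and \eqref{ptilde} improve to
\begin{equation}\label{slope}
h_y=1-(2e-1)\eps\,(e-r^2)_++O(\gamma e^{-y}).
\end{equation}
In particular $h_y=2d_*+O(\gamma)$ in $B_0$. By Lemma~\ref{cross}(b) this band is crossed once in $y\ge X_1$. Thus $p_1/2+b_1=2d_*+O(\gamma)$, and $h=p_1(r^2-1)/4+b_1y+O(\delta)$ in the gap. This proves \eqref{floor}.

The minimizer $h_*$ has $\tilde p=0$. It is therefore convex in $y$, satisfies \eqref{slope} with $\gamma=\delta$, and is a paraboloid below $B_0$. Consequently $\|h-h_*\|^2\le C\gamma^2+C\int w_1^2$. Since $h_*$ is critical and $\Gamma$ is convex, $\cR\le C\|h-h_*\|^2$. This proves \eqref{loj}.

(c) By Lemma~\ref{crude} we may assume $\cN\le C$, so that (b) applies. Then $\cC=1+O(\sqrt\eps)$, and \eqref{ident} gives the bound on $\omega$.

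Let $V_h(y)=\frac12\int_{-\infty}^yr^2h_y$. Scale invariance is expressed by the identity $\int\tilde p\,r^2h_y=\frac12-2\lambda\Theta=0$, that is, $\int V_h\tilde p_y=0$. Hence
\[
\cI=\int\Phi\,\tilde p_y,\qquad\Phi=M\Gamma''(h)h_y-\frac{h_y(0)}{V_h(0)}V_h .
\]
We split this integral into four parts and use \eqref{ptilde}.
\begin{itemize}
\item In $B_0$, $\Phi=O(\delta)$. The contribution is $O(\delta\sqrt\cN)$.
\item For $\delta\le h\le\frac94$ we have $8V_h=2r^2-1+O(\eps+\gamma+Y)$, so $\Phi=O(\eps+\gamma+Y)$. The contribution is $O((\eps+\gamma+Y)\sqrt{\eps\cN})$.
\item For $h\ge\frac94$ the contribution is $O(\eps^2\sqrt\cN)$, by \eqref{bands}.
\item Inside the cavity $\tilde p_y=p_y$. After integration by parts the contribution is a bounded multiple of $\int(p-p_1)r^2h_y=\frac12b_1^2-p_1\int_{-\infty}^{y_1}r^2(w_1-b_1)$. By (a) this is $O(Y^2+\rho_1Y)$.
\end{itemize}
Thus $\lambda\cI\le\cN/2+CY(Y+D)$, and \eqref{R} follows.
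\end{proof}

\section{One Cycle}

We now prove Proposition~\ref{cycle}. All bounds are propagated by continuity in time.

\subsection{Initial layer}
Let $C_1$ be a large absolute constant. We claim that \emph{at some time $\hat t<1$ we have $Y\le C_1\delta$, and that $\cV\le\delta^2$ until then.}

By $(H_k)$, \eqref{sharp} and Lemma~\ref{var}(a), $Y\le C\eps^{3/10}$ initially. While $Y\ge C_1\delta$, $\cV\le\delta^2$ and $\hat t\le1$, \eqref{R} gives
\[
Y'\le-\cN/(8Y)+CY .
\]
Hence $Y\le C\eps^{3/10}$, $\int\cN\,d\hat t\le1$, $\rho_1\le CY$ and $|y_1|\ge c\kappa$.

Call a time \emph{fast} if $\cN\ge Y^2/(\eps\kappa^2)$. The integral of $Y$ over the fast times is at most $C\kappa^2\eps^{13/10}$. At such times $\dot Q_1\le CY$.

At the other times Lemma~\ref{fine}(b) applies with $\gamma\le\delta+2Y/\kappa$. Since $b_1^2\le\rho_1Z_1$, we have $b_1^2|y_1|\le\kappa b_1^2+\delta Z_1$. So \eqref{loj} and \eqref{Q} give $Y^2\le C(\delta^2+YZ_1+\kappa b_1^2)$, and therefore
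\[
|b_1|+Z_1\ge cY/\sqrt\kappa .
\]
The second alternative of Lemma~\ref{entropy}, combined with \eqref{floor}, would give $|b_1|+Z_1\le C\theta^*Y/\kappa$. It is thus excluded, and $\dot Q_1\le-c\delta/\sqrt\kappa$.

Gronwall's lemma for $Q_1/\Theta$ now shows that $Q_1\le C\kappa^2\eps^{13/10}$, and that both kinds of times have measure at most $C\kappa^4\eps^{3/10}$. In particular $\cV$ stays far below $\delta^2$. This proves the claim.

\subsection{Nucleation}
Let $D_1\ge\theta^*$ be a large constant, fixed in Section 7.3. We work under the bounds $Y\le2C_1\delta$ and $D\le2D_1\delta$. We first show that
\begin{equation}\label{Z}
\eps Z_1\le C\cN,\qquad\cV\le C\rho_1(\rho_1+Y).
\end{equation}
In this subsection $C$ may depend on $C_1$, but not on $\theta^*$ or $D_1$.

For $y<X_1$ we have $|h-\bar h|\le C\eps(1+|y|)^{1/2}$. So $h$ can leave $\cG_2\cup B_{-1}\cup\cG_1$ only where $|y|\ge c\eps^{-2}$. By \eqref{bands} and Proposition~\ref{far}(i), this region contributes negligibly to $\int r^2/M$ and to $Q_1$.

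Let $J=\{y<X_1:\ h\in B_{-1},\ r^2\ge Y\}$. Then $\int_Jh_y\le3\delta$ and $|J|\le Y^{-1}\int_Jr^2$. Lemma~\ref{fine}(a) gives $\int_Jr^2\le C\delta+CY|J|^{1/2}$, and hence $\int_Jr^2\le CY$. By the Cauchy--Schwarz inequality and Fubini's theorem,
\[
Z_1\le\tfrac12\cN\int_{-\infty}^{X_1}r^2/M\le C\cN/\eps .
\]
The second bound in \eqref{Z} follows from $\cV\le C\int_{-\infty}^{y_1}|h-h(y_1)|r^2$.

\emph{The bound $Y\le C_1\delta$ persists.} If $\cN\ge\sqrt\kappa\,\delta^2$, then $\cR'\le-\cN/8$ by \eqref{R}. Otherwise $Z_1\le C\delta/\sqrt\kappa$. If moreover $y_1>-\infty$, then the bound on $w_1$ forces $h(y_1)=\ell_1$, and \eqref{floor} gives $|b_1y_1|\le CD_1\delta$. Since $|y_1|\ge\kappa/3$, \eqref{Q} yields $\int w_1^2\le\delta^2$ for large $\kappa$. So \eqref{loj} gives $Y<C_1\delta$.

We thus have
\begin{equation}\label{sys}
\cR'\le-\cN/4+C\delta(\delta+D),\qquad\cV'=\omega\cV-8\Theta\eps'p_1b_1+O(\cN).
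\end{equation}
When $\cN\ge\kappa\delta^2$, both $\eps|p_1b_1|$ and $\theta^*\delta^2$ are $O(\cN)$. At all other times \eqref{floor} holds with error $O(\delta)$.

\emph{The case $\theta_k=\theta^*$.} At $y=\max(y_1,\frac12\log\delta)$ we have $h\ge\ell_1$ and $\kappa/3\le|y|\le\kappa$. When $\cN\le\kappa\delta^2$, \eqref{floor} therefore gives $-\kappa b_1\ge\theta^*\delta-C(\delta+D)$. Since $\eps=\kappa\delta$, we obtain at all times
\[
(\cV-C\cR)'\ge15\cV+c\theta^*\delta^2-C\delta(\delta+D)\ge\delta^2,
\]
provided that $\theta^*$ is large. So $D$ cannot stay below $2D_1\delta$ for more than a bounded time $\hat t$.

\emph{The case $\theta_k=-\theta^*$.} If $\cV\ge\delta^2$, then $\rho_1\ge c\delta$ by \eqref{Z}. Hence $|y_1|\le\kappa$ and $h(y_1)=\ell_1$. When $\cN\le\kappa\delta^2$, \eqref{floor} gives $\kappa b_1\ge(\theta^*-C)\delta$. Therefore
\[
(\cV+C\cR)'\le17\cV+C\delta(\delta+D)-c\theta^*\delta^2\qquad\text{whenever }\cV\ge\delta^2 .
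\]
Since $\cR\le C_1^2\delta^2$, a large $\theta^*$ keeps $\cV$ below a fixed multiple of $\delta^2$. This fixes $\theta^*$.

\emph{End of the stage.} For general $\theta_k$, the stage ends at the first time with $D\ge D_1\delta$ and $\cN\le\sqrt\kappa\,\delta^2$, if there is one. Until then $D\le2D_1\delta$. Indeed, on a time interval with $\cN\ge\sqrt\kappa\,\delta^2$ we have $\int\cN\,d\hat t\le C\delta^2$. On it also $\cV'\le C\cN$, by \eqref{sys}, Lemma~\ref{entropy} and \eqref{floor}.

At the final time $\rho_1$ is comparable to $D$. For $y\le y_1$, $h$ differs from $\ell_1+p_1(r^2-\rho_1)/4$ by at most $\sqrt{\rho_1Z_1}\le\delta$. Thus $Q_2=0$ with $X_2=y_1-1$.

\subsection{Growth and squeezing of the inner cavity}
We keep $X_2=y_1-1$ and redefine $\cV=D^2=\eps'(Q_1-Q_2)/(8\Theta)$. Constants are chosen in the order
\[
\vartheta_0\text{ small},\quad D_3\text{ small},\quad\Xi,\ C_2,\ D_2\text{ large},\quad\vartheta\le\vartheta_0\text{ small},\quad D_1\text{ large},
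\]
and we put $\sigma_0=D_3^2$. Let $U$ be as in Lemma~\ref{var}(b). Up to the time at which $8\cV=\sigma_*-\eps^{1/3}$ we propagate the bounds
\begin{equation}\label{boot}
\begin{gathered}
Q_2+\int Z_2\,d\hat t\le\eps^5,\qquad D\ge D_1\delta/2,\\
Y^2\le2\vartheta_0D^2\ \text{ if }D\le D_3,\qquad\|h-U\|\le\eps^{2/5}\ \text{ if }D\ge D_3 .
\end{gathered}
\end{equation}
The change in the definition of $\cV$ is then too small to affect Lemma~\ref{fine}.

\emph{Step 1: geometry.} By \eqref{boot}, Lemma~\ref{fine}(a) and the argument for \eqref{Z}, $\rho_1$ is comparable to $D$, and $h\in\cG_2$ on $[y_1-3,y_1-\frac12]$. If $\cD\le\eps^{-10}$, then $c\le p_2\le C$ and $\underline h_2\ge-1+c\eps^{1/3}>\ell_2$, so \eqref{diss} holds. Hence at all times
\begin{equation}\label{Q2}
\dot Q_2\le-Z_2/2+C\eps^{10}(1+\cD).
\end{equation}
Let $I=[X_2,y_1+\frac18]$ and $\cD_I=\int_IMp_y^2\le\min(\cN,\cD)$. In Lemma~\ref{cross} we then have $\Pi^2\le C\cD_I/(\eps D)$. Since $G_1-G_2$ is affine,
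\[
\tfrac d{dt}(Q_1-Q_2)=\int_Ih_yp_y=[h_yp]_{\partial I}-\int_Ip^2r^2 .
\]
Lemma~\ref{cross}(a) therefore gives
\begin{equation}\label{leak}
|\cV'-\omega\cV|\le C\eps D+C(\eps D)^{1/3}\cD_I^{2/3}.
\end{equation}
For $\cD>\eps^{-10}$ the bound $CD\sqrt{\kappa\cD}$ follows directly from the Cauchy--Schwarz inequality. So at all times \eqref{leak} holds with $\min(\cN,\cD)$ in place of $\cD_I$.

\emph{Step 2: exponential growth while $D\le D_3$.} We claim that
\begin{equation}\label{grow0}
\cV'\ge14\cV-C\cN-CZ_2 .
\end{equation}
If $\cN\ge\eps D$, this follows from \eqref{leak} and Lemma~\ref{fine}(c). Otherwise $\Pi\le C$, so Lemma~\ref{cross}(b) applies and gives $Z_1\le C\cN/\eps+2Z_2$. By \eqref{floor},
\[
\eps|b_1|\le C\eps D/\log(1/D)\le C\cV/D_1 .
\]
Now \eqref{grow0} follows from \eqref{Q} and \eqref{Q2}.

Combining \eqref{grow0} with \eqref{R} gives $(\cV-C\cR)'\ge13\cV-CZ_2$. Hence
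\begin{equation}\label{grow}
\cV(\hat t_2)\ge\tfrac34e^{12(\hat t_2-\hat t_1)}\cV(\hat t_1)\qquad(\hat t_1\le\hat t_2).
\end{equation}
So $D$ reaches $D_3$, and until then $\int\cN\,d\hat t\le C$ and $\int|\omega|\,d\hat t\le3\kappa$.

\emph{Step 3: collapse of the outer cavity.} We now fix the frame of a time at which $c\le D\le D_3$. The energy $\tilde E$ does not increase, up to negligible terms, and by Lemma~\ref{var}(a) $\Theta$ cannot grow by more than a small fraction. While the inner volume $\Theta\cV$ stays within a factor two of its initial value, $E$ is bounded below. Hence $\int\cD\,dt\le C$.

If $D\ge D_3$ and $\cD\le1$, then \eqref{boot} gives $p_1\ge c\eps^{1/3}$. On the other hand, \eqref{branch} and Lemma~\ref{cross}(b) give $p_1\le C\sqrt\cD$. So $\cD\ge c\eps^{2/3}$, and $8\cV$ reaches $\sigma_*-\eps^{1/3}$ within a time $C\eps^{-2/3}$. By \eqref{leak} and H\"older's inequality, \emph{the inner volume changes by at most $C\eps^{1/9}$ in this step.}

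Steps 2 and 3 and \eqref{Q2} give $Q_2+\int Z_2\,d\hat t\le\eps^6$. With \eqref{grow} this improves the first line of \eqref{boot}. It remains to improve the second line. The times with $Z_2>\eps^2$ have measure at most $\eps^3$. In the next two steps they can raise the quantities under control by at most $C\eps^3$, which is harmless.

\emph{Step 4: the shape until $D=D_2\eps$.} We show that $\cR\le\vartheta D^2$. If $\cN\ge D^2$, then \eqref{R} and \eqref{grow0} give $(\cR-\vartheta\cV/2)'\le CZ_2$.

If $\cN\le D^2$ and $Z_2\le\eps^2$, then $\Pi\le C\sqrt{D_2}$ and $\int_I(h_y)_-^2\le2\vartheta D^2$. So Lemma~\ref{cross}(b) applies. Outside the band, $w_1=b_1=O(D/\kappa)$ by \eqref{floor}. Across the band $w_1$ changes by at most $C\sqrt{D_2}\,\delta$. Inside it, $w_1$ is a multiple of $r^2$ up to $O(r\eps)$. Now \eqref{loj} gives
\[
\cR\le CD_2\delta^2+CD^2/\kappa<\vartheta D^2/2 .
\]

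\emph{Step 5: the shape afterwards.} Now $D\ge D_2\eps/2$ by \eqref{grow}. Let $\cR_2=\cR-\Lambda(\cV)$. We have $\|h-\bar h\|\le CD$ and $8\Theta\cV=V(h;-\frac12)+O(\eps D)$. The modification of $\Gamma$ changes $\Theta$ by at most $CQ_2$. So \eqref{sharp} gives
\begin{equation}\label{R2}
\cR_2=\Ex(h)+(\tilde E-E)+O(\eps D).
\end{equation}
We show that $\cR_2\le2C_2\eps D$. Initially $\cR_2\le C_2\eps D$ by Step 4.

If $\cN\ge\Xi D^2$, then Lemma~\ref{crude} and \eqref{leak} give $|\cV'|\le C\Xi^{-1/3}\cN$. We also have $\cR'\le-\cN/4+CD^2$, by \eqref{R} if $D\le D_3$ and by Lemma~\ref{crude} otherwise. Hence
\begin{equation}\label{bad}
(\cR_2-C_2\eps D)'\le-\cN/8 .
\end{equation}

Call a time \emph{good} if $\cN\le\Xi D^2$ and $Z_2\le\eps^2$. At a good time $\Pi\le C\sqrt{\Xi D/\eps}$. By \eqref{R2} and Lemma~\ref{var}(b), $\int(h_y)_-^2\le CC_2\eps D$. For large $D_2$, Lemma~\ref{cross}(b) thus applies to both $B_0$ and $B_{-1}$. Put $\gamma_1=\sqrt{\Xi\eps D}$. We then know the following.
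\begin{itemize}
\item Outside the outer cavity $h_y=1+O(\gamma_1e^{-y})$, by \eqref{branch}.
\item Across each of the two bands $h_y$ changes by $O(\gamma_1)$.
\item Between the bands $h_y$ is affine in $r^2$ and has integral $\frac12+O(\eps)$.
\item In the inner cavity $h_y$ is a multiple of $r^2$, up to $O(r\eps)$.
\end{itemize}
Without the errors, these conditions define $U_{\rho_1}$. Hence $\|h-U_{\rho_1}\|\le C\gamma_1$. Since $h(y_1)=-\frac12+O(\eps)$, the volume ratios of $h$ and $U_{\rho_1}$ differ by $O(D\gamma_1)$. The bounds on $\sigma'$ and $\partial_zU_z$ now give $\|h-U\|\le C\gamma_1$. By Lemma~\ref{var}(b) and \eqref{R2},
\[
\cR_2\le C\Xi\eps D<C_2\eps D .
\]
Together with \eqref{bad} this proves $\cR_2\le2C_2\eps D$.

For $D\le D_3$, Lemma~\ref{var}(c) now gives $\cR\le\vartheta_0D^2$. For $D\ge D_3/2$, Lemma~\ref{var}(b) gives $\|h-U\|\le C\sqrt\eps$. This completes the proof of \eqref{boot}.

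Finally, by \eqref{R2} and \eqref{bad}, $\cV$ changes by $O(\eps)$ on any interval without good times. \emph{So there is a good time at which $\sigma_*-2\eps^{1/3}\le8\cV\le\sigma_*-\eps^{1/3}$.}

\subsection{Proof of Proposition~\ref{cycle}}
We return to the frame of cycle $k$. Until $D$ reaches $D_3$, and at least for $\hat t\le CS$, the above estimates give $\int\cN\,d\hat t\le C$. By Lemma~\ref{fine}(c),
\begin{equation}\label{clock}
|\log V_0+16\hat t|\le\hat t+C .
\end{equation}
In Sections 7.1 and 7.2 we have $V_1/V_0\le C\cV<\sigma_0$. In Section 7.3 we have $7\cV\le V_1/V_0\le9\cV$.

If $\theta_k=\theta^*$, then $V_1/V_0$ exceeds $\sigma_0$ while still $V_0\ge\eps^4$. Since $S\ge\frac14\kappa\log\kappa$, this happens before $t_{k+1}$. Hence $\Psi_k>0$. If $\theta_k=-\theta^*$, the nucleation stage lasts until $t_{k+1}$, and $\Psi_k<0$.

Now let $\Psi_k=0$. Then $V_1/V_0\le\sigma_0$ up to $t_{k+1}$, with equality at some time. By \eqref{grow}, $V_1/V_0\ge\sigma_0/2$ at $t_{k+1}$. Since $\tilde E$ does not increase and $\cR$ is small, $V_0$ is close to its running minimum. So $V_0(t_{k+1})$ is close to $e^{-2S_k}$. Let $t_{k+1}^*$ be the good time found at the end of Section 7.3.

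In each of the three cases we have followed the solution only while $V_0\ge ce^{-2S}$. During this time it stays close to a translate of $\bar h$ or $U_z$, and $\tilde E-E\le1$. The elapsed time $t$ is at most $C$, by \eqref{clock} and Step 3. Hence the left side of \eqref{B} is bounded by a constant that depends on $\kappa$ but not on $B$. Taking $B$ larger justifies \eqref{B}. If $\Psi_k=0$, the elapsed time is also at least $c$, and $\cD\le Ce^{4S}$ at $t_{k+1}^*$. So Proposition~\ref{far}(iv) applies.

It remains to check (a) and (b) of $(H_{k+1})$. By Proposition~\ref{far}(i) and uniqueness, $\phi^{k+1}=\phi^k$ up to $t_{k+1}^*$. The new unknown is
\[
h^+(y)=\frac{a_k}{a_{k+1}}\big(h(y-S_k)+d_k\big).
\]
The new $V_0$ is the old inner volume, rescaled. By Step 3 it stays in $[\sigma_0/4,2\sigma_0]$, and $t_{k+1}^*-t_{k+1}\le C\eps^{1/3}\tau_{k+1}$. The new $V_1$ and the new $Q_1$ are at most $CQ_2$. Since $a_k/a_{k+1}=1+2\kappa d_k/n+O(\kappa^2n^{-2})$, Proposition~\ref{far}(iii) gives, on $[t_{k+1},t_{k+1}^*]$,
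\[
h^+(L)-L=h(L,t_k^*)-L-S_k+2d_kS+O(o)=h(L,t_k^*)-h(L,t_k)+(2d_k-1)S+O(o).
\]
As $|2d_k-1|S\le C\eps S$, this proves (a).

At $t_{k+1}^*$ the profile is within $C\eps^{1/3}$ of a translate of $U_{1/e}$. So $h^+$ is within $C\eps^{1/3}$ of a translate of $\bar h$. The bound on $\int p^2r^2$ follows from $\Pi\le C\eps^{-1/2}$ and $Z_2\le\eps^2$. This proves (b). The bound on $\phi^k(0,t)$ is Proposition~\ref{far}(i).\hfill$\square$

\section{Limiting process}

\begin{proof}[Proof of Theorem~\ref{main}]
The map
\[
\theta\mapsto\big(\cut_{\theta^*}(\theta_k-\Psi_k(\theta))\big)_{k\ge0}
\]
is continuous on the compact convex set $[-\theta^*,\theta^*]^{\mathbb N_0}$ with the product topology. By the Schauder--Tychonoff theorem it has a fixed point $\theta$. Let $m$ be the corresponding mobility \eqref{mob}.

At a fixed point, $\Psi_k>0$ forces $\theta_k=-\theta^*$, and $\Psi_k<0$ forces $\theta_k=\theta^*$. If $(H_k)$ holds, Proposition~\ref{cycle} excludes both possibilities. Hence $\Psi_k=0$, and $(H_{k+1})$ holds. Since $(H_0)$ holds, so does every $(H_k)$.

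By uniqueness, $\phi^j=\phi^k$ on $[0,t_k^*]$ for $j\ge k$, and the truncation is inactive there. The regularized solutions thus define a smooth solution $\phi$ of \eqref{CH} with $0<\phi<s^*$ on $[0,T)$, where
\[
T=\lim_{k\to\infty}t_k^*\le C\sum_{k\ge0}\tau_k<\infty .
\]
On $[t_k^*,t_{k+1}^*]$ we have $\phi(0,t)\le s_k+C_*a_k\le2s_k$, and $s_k\to0$. Hence $\phi(0,t)\to0$ as $t\uparrow T$.
\end{proof}

\section{Conclusion}
We have shown that smooth solutions of the two-dimensional model \eqref{model} can reach a pure phase in finite time, however large the algebraic order of degeneracy of the mobility, cf.\ Theorem~\ref{main}. The same holds for the Cahn--Hilliard and thin-film equations, so the positivity theorem of \cite{BF} does not extend to the plane for general mobilities of order $n$. The almost everywhere separation proved in \cite{BL} therefore cannot be upgraded to strict separation on the basis of the size of $m$ and its derivatives. A proof for the exact power law, if one exists, has to use a finer property, such as monotonicity near the pure phases.

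\end{document}
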